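\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\sp#1{\langle #1\rangle}
\def\Re{\,{\rm Re}\,}
\def\Im{\,{\rm Im}\,}
\def\mll{m_{\ell\ell}}

\begin{document}
\begin{titlepage}
\begin{center}
{\Large\bf Virtual $W_R$ Pairs and the Majorana Mass\\[4pt]
in Like-Sign Lepton Collisions}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Single $W_R$ production in $e^-e^-$ collisions tests lepton number violation in
the Left-Right Symmetric Model only if $M_R<\sqrt s$. We give the tree-level
amplitude for $\ell^-\ell^-\to 4$ jets in a compact form valid for any $M_R$ and
any heavy-neutrino mass matrix. For $M_R<\sqrt s$ it corrects the original
single-production formula. It also shows that the jet distribution at one energy
determines, in principle and without flavour tagging, the neutrino masses,
mixings and relative Majorana phases. For $M_R>\sqrt s$ we obtain analytic bounds
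on the rate. With polarized beams and a luminosity of
$100\,{\rm fb}^{-1}\times s/{\rm TeV}^2$, the exchange of neutrinos heavier than
$\sqrt s$ gives less than one event. On the doubly-charged Higgs pole, with a
$0.1\%$ energy spread and $M_N=\sqrt s$, ten events are produced at
$M_R=3\sqrt s$ before radiative and detector losses, while for no neutrino
spectrum does the pole give ten at $4\sqrt s$. Two partial widths of the
resonance then fix the Majorana mass, although neither the neutrino nor the
$W_R$ is produced.
\end{abstract}
\end{titlepage}

The see-saw mechanism~\cite{seesaw} traces the smallness of the observed
neutrino masses to heavy neutral fermions, $N$, whose Majorana masses violate
lepton number by two units. A test of this idea requires a $\Delta L=2$ process,
and preferably one from which the Majorana mass can be extracted. Neutrinoless
double-$\beta$ decay involves only the electron flavour and measures a single
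combination of masses and couplings. A collider with like-sign electron or muon
beams offers more: its initial state carries $L=2$, so any final state without
leptons shows the violation directly.

In the Left-Right Symmetric Model (LRM)~\cite{lrm} one triplet vacuum expectation
value gives mass to both the $N$'s and the $W_R$. The reaction
$e^-e^-\to W_R^-W_R^-$ then proceeds by $N$ exchange together with the
$s$-channel exchange of a doubly-charged scalar, $\Delta$~\cite{old}. It has been
studied with several neutrinos and CP phases~\cite{gz} and with muon
beams~\cite{ycf}. Rizzo~\cite{rizzo} extended its range from $M_R<\sqrt s/2$ to
$M_R<\sqrt s$ by taking one $W_R$ off shell. The work closest to ours is that of
Maalampi and Romanenko~\cite{mr}, who studied the four-quark final state at
$\sqrt s=1.5$ TeV. They found sensitivity to $M_R\simeq1$ TeV, and observed that
near the $\Delta$ resonance it can reach or exceed the collision energy. The decay
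$\Delta\to W_R^*W_R^*$ was also considered in Ref.~\cite{dz}. Most recently, in a
different parity-symmetric model, off-shell production at a 10 TeV $\mu^+\mu^+$
collider was found to reach $W'$ masses of $1.6\sqrt s$~\cite{hkm}.

The region $M_R>\sqrt s$ has become the important one. For equal left- and
right-handed couplings the LHC excludes $W_R$ masses up to about 6 TeV when the
$N$'s are light, and up to about 4.5 TeV in the $tb$ channel~\cite{lhc}, although
these limits weaken for general quark mixing~\cite{spv}. With those couplings,
single production is closed at a 2--3 TeV machine. The $\Delta$, on the other
hand, may be as light as about 1 TeV~\cite{dlim}. Our purpose is to treat all
values of $M_R/\sqrt s$ with one amplitude, to establish how far beyond
$M_R=\sqrt s$ the signal survives, and to show how the Majorana mass can be
measured from it.

We work at tree level. We neglect $W_L$--$W_R$ mixing, light--heavy neutrino
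mixing, scalars other than $\Delta$, and the masses of the external fermions; a
top quark is counted as a jet. Let $g=\kappa g_L$ be the $SU(2)_R$ coupling, $M_i$
the heavy neutrino masses and $U$ their unitary mixing matrix. For beams of
flavour $\ell$ we define
\begin{equation}
\eta_i=U_{\ell i}^{*2},\qquad \sum_i|\eta_i|=1,\qquad \mll=\sum_i\eta_iM_i ,
\end{equation}
so that $\mll$ is the $\ell\ell$ element of the Majorana mass matrix. The
$\Delta\ell\ell$ and $\Delta W_RW_R$ vertices have strengths $g\mll/M_R$ and
$2gM_R$, respectively~\cite{gz}. For massless quarks the right-handed mixing matrix
can be rotated away, leaving $n=9$ equivalent doublets (three colours times three
generations). All cross sections refer to fully right-handed $\ell^-$ beams and
should be divided by four for unpolarized ones.

Consider $\ell^-(p_1)\ell^-(p_2)\to\bar u(a)\bar u(b)d(c)d(d)$. The lepton line
loses two units of charge and the $\Delta$ does not couple to quarks. Each quark
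line is therefore attached to its own $W_R$, and the three exchanges mentioned
above exhaust the diagrams. Take first the pairing $k_1=a+c$, $k_2=b+d$, with
$t=(p_1-k_1)^2$ and $u=(p_1-k_2)^2$. The quark currents $J_{1,2}$ are conserved,
so the gauge-dependent parts of the $W_R$ propagators drop out. Since
$2J_1\cdot J_2=\{\not\!J_1,\not\!J_2\}$, the $\Delta$ graph can be divided
between the two neutrino graphs. Up to a phase,
\begin{equation}
{\cal M}=\frac{g^4}{4}D(k_1^2)D(k_2^2)\,
\bar v(p_2)\left[\Phi_t\not\!J_2\not\!J_1+\Phi_u\not\!J_1\not\!J_2\right]u_R(p_1),
\label{amp}
\end{equation}
where $D(k^2)=(k^2-M_R^2+iM_R\Gamma_R)^{-1}$, $\Phi_t=\Phi(t)$,
$\Phi_u=\Phi(u)$, and
\begin{equation}
\Phi(t)=\sum_i\frac{\eta_iM_i}{t-M_i^2}
+\frac{2\mll}{s-M_\Delta^2+iM_\Delta\Gamma_\Delta}.
\label{phi}
\end{equation}
The whole lepton-number violating sector enters through this one function.

We use the standard two-component spinors $\xi_k$, with
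$\xi_k\xi_k^\dagger=k^0+\vec k\cdot\vec\sigma$. With $\epsilon=i\sigma_2$ we set
$\sp{ij}=\xi_i^T\epsilon\,\xi_j$, so that $|\sp{ij}|^2=s_{ij}=2k_i\cdot k_j$.
For $J_1^\mu=\xi_c^\dagger\sigma^\mu\xi_a$ the Fierz identity gives
$J_1\cdot\bar\sigma=2\xi_a\xi_c^\dagger$ and
$J_1\cdot\sigma=2\epsilon\,\xi_c^*\xi_a^T\epsilon^T$, and similarly for $J_2$.
Hence
\begin{equation}
\bar v\not\!J_2\not\!J_1u_R
=\xi_2^T\epsilon\,(J_2\cdot\bar\sigma)(J_1\cdot\sigma)\,\xi_1
=4\sp{dc}^*\sp{1a}\sp{2b}.
\end{equation}
The other pairing follows from $c\leftrightarrow d$, and its Fermi sign is
cancelled by the antisymmetry of $\sp{dc}$. The complete amplitude is
\begin{align}
{\cal M}&=g^4\sp{dc}^*\left(\delta_{ac}\delta_{bd}\,B+\delta_{ad}\delta_{bc}\,B'\right),
\nonumber\\
B&=\left[\Phi_t\sp{1a}\sp{2b}-\Phi_u\sp{1b}\sp{2a}\right]D(s_{ac})D(s_{bd}),
\label{master}
\end{align}
where $B'$ is $B$ with $c\leftrightarrow d$ and the $\delta$'s act on the $n$
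doublet labels. Including the flux and a factor $1/4$ for identical particles,
\begin{equation}
\sigma=\frac{g^8}{8s}\int d{\rm PS}_4\;s_{cd}
\left[n^2\left(|B|^2+|B'|^2\right)+2n\Re BB'^*\right].
\label{sig}
\end{equation}
We call the $n^2$ term the direct term. Since $2|BB'|\le|B|^2+|B'|^2$, the
exchange term never exceeds $1/9$ of it in magnitude.

The direct term is easily integrated over the quark angles. Let
\begin{equation}
m_{1,2}^2=k_{1,2}^2,\quad \Sigma=s-m_1^2-m_2^2,\quad
\lambda=\Sigma^2-4m_1^2m_2^2,\quad q=\frac{\sqrt\lambda}{2\sqrt s}.
\end{equation}
In the center of mass frame the two bosons have energies $E_{1,2}$ and momentum
$q$. We take $\vec k_1$ along the third axis and the beam along
$\hat p=(-\sin\theta,0,z)$, $z=\cos\theta$, so that
$t,u=-\frac12(\Sigma\mp\sqrt\lambda\,z)\le0$. Define $S=\Phi_t+\Phi_u$ and
$A=\Phi_t-\Phi_u$. On replacing the currents by polarization vectors
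$e_{1,2}$, the lepton bilinear in Eq.~(\ref{amp}) becomes, up to a phase,
$\sqrt s$ times
\begin{equation}
S\,e_1\cdot e_2+A\,\hat p\cdot\left(e_1^0\vec e_2-e_2^0\vec e_1
+i\vec e_1\times\vec e_2\right).
\end{equation}
In the basis $(x,y,L)$, with $e_{1L}=(q,0,0,E_1)/m_1$ and
$e_{2L}=(q,0,0,-E_2)/m_2$, this is the matrix
\begin{equation}
h_{\alpha\beta}=\begin{pmatrix}
-S& iAz& Aq\sin\theta/m_2\\
-iAz& -S& iAE_2\sin\theta/m_2\\
-Aq\sin\theta/m_1& iAE_1\sin\theta/m_1&
-(t\Phi_t+u\Phi_u)/m_1m_2
\end{pmatrix}.
\label{hel}
\end{equation}
As a check of the relative sign in Eq.~(\ref{phi}), note that
$t\Phi_t+u\Phi_u\to2\mll-2\mll=0$ at high energy, as unitarity requires. The sum
$T=\sum|h_{\alpha\beta}|^2$ is
\begin{equation}
T=4|\Phi_t|^2+4|\Phi_u|^2+
\frac{|t\Phi_t+u\Phi_u|^2+2(m_1^2+m_2^2)\,q^2\sin^2\theta\,|\Phi_t-\Phi_u|^2}
{m_1^2m_2^2}.
\label{T}
\end{equation}
The usual convolution over two off-shell bosons~\cite{mnw} then gives
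\begin{equation}
\frac{d\sigma_{\rm dir}}{dz}=\frac12\int dm_1^2\,dm_2^2\;w(m_1^2)\,w(m_2^2)\,
\frac{g^4\sqrt\lambda\;T}{128\pi s},\qquad
w(m^2)=\frac{ng^2}{48\pi^2}\,m^2|D(m^2)|^2 .
\label{dir}
\end{equation}

Single production is the narrow-width limit of Eq.~(\ref{dir}). One sets
$m_1=M_R$, drops the $m_1^2$ integral with its weight, and omits the factor $1/2$.
The exchange term is then negligible because $B$ and $B'$ resonate in different
regions of phase space. For one neutrino we recover Eq.~(3) of Ref.~\cite{rizzo},
provided that the function $R$ appearing there is taken to be $sT/M_N^2$. The $R$
printed in Eq.~(6) of that preprint differs from this. Its pure $\Delta$ term
agrees with ours, but its interference term does so only for $m_2=M_R$. Its
neutrino term fails the following test. For $M_\Delta\to\infty$ and $M_N^2\gg s$
we have $A=0$, the leptons enter only through a scalar bilinear, and the
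distribution must be isotropic. Eq.~(\ref{T}) indeed gives
$M_N^4R=s(8+\Sigma^2/m_1^2m_2^2)$. The printed expression exceeds this by the
angle-dependent amount $2(m_1^2+m_2^2)(t-M_R^2)(u-M_R^2)/m_1^2m_2^2$.

Single production contains much more information than its rate. Let $\hat n$ be
the direction of either jet in the rest frame of the on-shell $W_R$, with
components along the axes used above. If the quark and antiquark are not
distinguished, the decay distribution is proportional to
$\Re\rho_{\alpha\alpha'}(\delta_{\alpha\alpha'}-n_\alpha n_{\alpha'})$, where
$\rho=hh^\dagger$. It therefore determines the matrix $\Re\rho$. From
Eq.~(\ref{hel}),
\begin{align}
\rho_{yy}-\rho_{xx}&=|A|^2\sin^2\theta,\nonumber\\
\rho_{yy}&=|S|^2+|A|^2\left(z^2+E_2^2\sin^2\theta/m_2^2\right),\nonumber\\
\Re\rho_{xL}&=\frac{\sin\theta}{m_1}\left[q\Big(1+\frac{\Sigma}{2m_2^2}\Big)\Re SA^*
+z\Big(E_1-\frac{q^2\sqrt s}{m_2^2}\Big)|A|^2\right],\label{rho}\\
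\Re\rho_{yL}&=\frac{q^2\sqrt s\,\sin\theta}{m_1m_2^2}\,\Im SA^*.\nonumber
\end{align}
These equations can be solved in turn for $|A|^2$, $|S|^2$, $\Re SA^*$ and
$\Im SA^*$, and hence for the complex number $\Phi_t\Phi_u^*$. Because the second
boson is virtual, $t+u=m_1^2+m_2^2-s$ is not fixed, and $(t,u)$ ranges over an open
set. Holding $u$ at a value where $\Phi_u\ne0$, we obtain $\Phi(t)$ on an interval
up to a constant factor. A rational function is fixed by its values on an
interval. Thus, for distinct masses, the poles of Eq.~(\ref{phi}) give every $M_i$
with $\eta_i\neq0$. The residues, normalized by $\sum|\eta_i|=1$, give the
$|U_{\ell i}|$ and the relative phases of the $\eta_i$. If $\mll\ne0$, the constant
term gives $M_\Delta$ and $\Gamma_\Delta$. Data at a single energy thus determine
all of these parameters uniquely.

The last line of Eq.~(\ref{rho}) is a triple-product correlation. Let $\cal A$ be
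the mean sign of
$(\hat p\cdot\hat k_1)(\hat n\cdot\hat k_1)\,\hat n\cdot(\hat p\times\hat k_1)$,
which does not depend on which beam or which jet is used. The average of
$|n_yn_L|$ over the sphere is $2/3\pi$, and $\Im SA^*=-2\Im\Phi_t\Phi_u^*$. At
fixed $m_2$ and $z$ we therefore have
\begin{equation}
{\cal A}={\rm sign}(z)\,\frac{\lambda\sin\theta}{\pi\sqrt s\,m_1m_2^2\,T}\,
\Im\Phi_t\Phi_u^* .
\end{equation}
Away from the $\Delta$ pole, where $\Gamma_\Delta$ may be dropped,
Eq.~(\ref{phi}) gives
\begin{equation}
\Im\Phi_t\Phi_u^*=(t-u)\sum_{i<j}
\frac{\Im(\eta_i\eta_j^*)\,M_iM_j\,(M_j^2-M_i^2)}
{(t-M_i^2)(t-M_j^2)(u-M_i^2)(u-M_j^2)}
\left[1-\frac{2(\Sigma+M_i^2+M_j^2)}{s-M_\Delta^2}\right].
\end{equation}
This is a tree-level CP-odd effect of the Majorana phases, already present with
two neutrinos. The measurement of such phases in on-shell $W_L$ pair production
was discussed by Greub and Minkowski~\cite{gm}, and $\Delta L=2$ triple products
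at the LHC in Ref.~\cite{tp}. We caution that $A$ is suppressed by $(t-u)/M_i^2$
for very heavy neutrinos, so that both the asymmetry and the full reconstruction
will require large event samples.

We now turn to $r\equiv s/M_R^2<1$. Neither $W_R$ can resonate and we set
$\Gamma_R=0$. Suppose first that $\Phi=S/2$ is independent of $t$, as is exactly
true of the $\Delta$ contribution. The Schouten identity
$\sp{1a}\sp{2b}-\sp{1b}\sp{2a}=\sp{12}\sp{ab}$ gives
\begin{equation}
B=\frac{S\,\sp{12}\sp{ab}}{2M_R^4}\,\Pi,\qquad
\Pi=\frac1{(1-rx_{ac})(1-rx_{bd})},\qquad x_{ij}=\frac{s_{ij}}s ,
\end{equation}
and likewise for $B'$ and $\Pi'$. Eq.~(\ref{sig}) is then an average, denoted by a
bar, over phase space with the weight $s_{ab}s_{cd}$. In terms of $x=x_{ab}$ and
$y=x_{cd}$ we have $d{\rm PS}_4=s^2\hat\lambda^{1/2}dx\,dy/2^{11}\pi^5$, with
$\hat\lambda=(1-x-y)^2-4xy$ and $\sqrt x+\sqrt y\le1$. The substitution
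$x=\alpha\beta$, $y=(1-\alpha)(1-\beta)$ covers this region twice, with
$\hat\lambda=(\alpha-\beta)^2$ and Jacobian $|\alpha-\beta|$. It turns the moments
$I_\nu(j,k)=\int x^jy^k\hat\lambda^{\nu/2}dx\,dy$ into two-dimensional Selberg
integrals~\cite{selberg}:
\begin{equation}
I_1(j,k)=\frac{j!\,(j+1)!\,k!\,(k+1)!}{(j+k+2)!\,(j+k+3)!},\qquad
I_3(j,k)=\frac{6\,j!\,(j+2)!\,k!\,(k+2)!}{(j+k+3)!\,(j+k+5)!}.
\label{mom}
\end{equation}
With $I_1(1,1)=1/720$ and $n(n+1)=90$ we find
\begin{equation}
\sigma=\frac{g^8|S|^2}{2^{18}\pi^5}\,r^4H(r),\qquad
H=\frac9{10}\,J+\frac1{10}\,\overline{\Pi\Pi'},\qquad J=\overline{\Pi^2}.
\label{main}
\end{equation}
The direct term can also be obtained from Eq.~(\ref{dir}), since now
$T=|S|^2(\lambda+12m_1^2m_2^2)/4m_1^2m_2^2$, the combination familiar from Higgs
decay to vector bosons. The comparison gives
\begin{align}
J(r)&=20\int\frac{\hat\lambda^{1/2}(\hat\lambda+12xy)\,dx\,dy}{(1-rx)^2(1-ry)^2}
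\nonumber\\
&=20\sum_{j,k\ge0}(j+1)(k+1)\left[I_3(j,k)+12I_1(j+1,k+1)\right]r^{j+k}
\label{J}\\
&=1+\tfrac35r+\tfrac{31}{105}r^2+\tfrac{69}{490}r^3+\cdots .\nonumber
\end{align}
That $J(0)=1$ is an independent check of the normalization.

The exchange term can be bracketed closely. From Eq.~(\ref{mom}),
$\bar x_{ab}=\bar x_{cd}=I_1(2,1)/I_1(1,1)=1/5$. The six $x_{ij}$ add up to one,
so by symmetry each of the other four has mean $3/20$. Since $\Pi\Pi'$ is a convex
function of these four, Jensen's inequality gives
$\overline{\Pi\Pi'}\ge H_0\equiv(1-3r/20)^{-4}$. Also
$\overline{\Pi\Pi'}\le J$, since $2\Pi\Pi'\le\Pi^2+\Pi'^2$. Finally,
$(1-rx)(1-ry)\ge1-x-y$ and $\hat\lambda+12xy\le3(1-x-y)^2$, so that
$J\le60I_1(0,0)=5$. Altogether,
\begin{equation}
H_0\;\le\;\tfrac9{10}J+\tfrac1{10}H_0\;\le\;H\;\le\;J\;\le\;5 .
\label{bounds}
\end{equation}
The two bounds adjacent to $H$ differ by less than $0.2\%$ for
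$M_R\ge1.5\sqrt s$.

Neutrino exchange can be bounded without assuming that $\Phi$ is constant. Let all
$M_i\ge M_0$. Since $t\le0$ and $\sum|\eta_i|=1$, the first term of
Eq.~(\ref{phi}) is at most $1/M_0$ in magnitude, whatever the mixings and phases.
We insert this in Eq.~(\ref{T}) and use $|t|+|u|=\Sigma$ and $m_1^2+m_2^2\le s$.
The angular average of $q^2\sin^2\theta$ is $\lambda/6s$, so the angular average
of $T$ is at most
\begin{equation}
\frac{\lambda+12m_1^2m_2^2+\frac43\lambda}{M_0^2\,m_1^2m_2^2}
\le\frac7{3M_0^2}\,\frac{\lambda+12m_1^2m_2^2}{m_1^2m_2^2}.
\end{equation}
The right side is the $T$ of a constant $\Phi$ with $|S|^2=28/3M_0^2$. Adding the
largest possible exchange term, we find that the neutrinos alone give
\begin{equation}
\sigma_N\le\frac{28}{3M_0^2}\,\frac{g^8}{2^{18}\pi^5}\,r^4J(r).
\label{nogo}
\end{equation}
The amplitude is linear in $\Phi$, so the triangle inequality gives
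$|\sqrt\sigma-\sqrt{\sigma_\Delta}|\le\sqrt{\sigma_N}$. Here $\sigma_\Delta$ is
Eq.~(\ref{main}) with $S=4\mll/(s-M_\Delta^2+iM_\Delta\Gamma_\Delta)$.

For numerical values we take $g^2=0.42$ and an integrated luminosity
${\cal L}=100\,{\rm fb}^{-1}\times s/{\rm TeV}^2$. This is $0.9\,{\rm ab}^{-1}$ at
3 TeV and $10\,{\rm ab}^{-1}$ at 10 TeV, or ${\cal L}/s=3.89\times10^7$ in natural
units. If the neutrinos are too heavy to be produced, $M_0\ge\sqrt s$, then
Eqs.~(\ref{bounds}) and (\ref{nogo}) give
${\cal L}\sigma_N\le0.71\,r^4$. Neutrino exchange thus yields less than one event
for every $M_R>\sqrt s$. Off resonance the scalar gives
${\cal L}\sigma_\Delta=0.24\,r^4H\,s|\mll|^2/(s-M_\Delta^2)^2$, which for
$|\mll|\lesssim M_R$ becomes useful only as $\sqrt s$ approaches $M_\Delta$.

Near the pole $\sigma_\Delta$ takes the Breit-Wigner form
$32\pi\Gamma_{\ell\ell}\Gamma_{4j}/[(s-M_\Delta^2)^2+M_\Delta^2\Gamma_\Delta^2]$,
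with
\begin{equation}
\Gamma_{\ell\ell}=\frac{g^2|\mll|^2M_\Delta}{32\pi M_R^2},\qquad
\Gamma_{4j}=\frac{g^6M_\Delta^7}{2^{14}\pi^5M_R^6}\,H(M_\Delta^2/M_R^2).
\label{widths}
\end{equation}
The first width follows from the $\Delta\ell\ell$ vertex and the second from
Eq.~(\ref{main}). The total width is dominated by lepton pairs,
$\Gamma_\Delta\simeq g^2M_\Delta\sum_iM_i^2/32\pi M_R^2$. The area under the
four-jet peak is
\begin{equation}
\int\sigma_\Delta\,d\sqrt s=\frac{16\pi^2}{M_\Delta^2}\,B_{\ell\ell}\,\Gamma_{4j},
\qquad B_{\ell\ell}=\frac{\Gamma_{\ell\ell}}{\Gamma_\Delta}
\simeq\frac{|\mll|^2}{\sum_iM_i^2},
\end{equation}
in which the overall scale of the neutrino masses has cancelled. The resonance is
narrow, so the spread in collision energy matters. For a Gaussian of width
$\delta$ centered on $M_\Delta$, the observed cross section $\sigma_{\rm obs}$ is
the area times $e^{v^2}{\rm erfc}(v)/\sqrt{2\pi}\,\delta$, where
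$v=\Gamma_\Delta/2\sqrt2\,\delta$. This holds up to relative corrections of order
$\Gamma_\Delta/M_\Delta$ and $\delta/M_\Delta$. The inequalities
$2/[\sqrt\pi\,(v+\sqrt{v^2+2})]<e^{v^2}{\rm erfc}(v)\le1$~\cite{as} then give
\begin{equation}
\frac{64\pi B_{\ell\ell}\,\Gamma_{4j}}
{M_\Delta^2\left(\Gamma_\Delta+\sqrt{\Gamma_\Delta^2+16\delta^2}\right)}
\;<\;\sigma_{\rm obs}\;\le\;
\frac{16\pi^2\,\Gamma_{4j}}{\sqrt{2\pi}\,\delta\,M_\Delta^2}.
\label{obs}
\end{equation}

Table~1 evaluates the lower bound, with $H$ replaced by $H_0$, for
$\delta=10^{-3}\sqrt s$ and three unmixed neutrinos of common mass
$M_N=M_\Delta=\sqrt s$, so that $B_{\ell\ell}=1/3$. By Eq.~(\ref{nogo}), neutrino
exchange changes each event rate by less than $3\%$. Ten events are produced at
$M_R=3\sqrt s$, that is, at 9 TeV for a 3 TeV collider and at 30 TeV for a 10 TeV
one. The upper bound in Eq.~(\ref{obs}) does not involve the neutrinos at all. It
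amounts to $3.6\times10^4\,r^3H$ events, which is below ten for
$M_R\ge4\sqrt s$. For this luminosity and energy spread, the largest $M_R$
accessible on the pole therefore lies between $3\sqrt s$ and $4\sqrt s$. The reach
is rather stable because $\Gamma_{4j}$ falls as $M_R^{-6}$. If radiation,
imperfect polarization and cuts together retain $30\%$ of the events, ten remain
at $2.4\sqrt s$. If instead $M_N$ is raised to $M_R$, ten are still produced at
$2.3\sqrt s$.

\begin{table}[t]
\centering
\begin{tabular}{l|cccccc}
\hline
$M_R/\sqrt s$ & 1.25 & 1.5 & 2 & 2.5 & 3 & 4\\ \hline
$10^3\,\Gamma_\Delta/M_\Delta$ & 8.0 & 5.6 & 3.1 & 2.0 & 1.4 & 0.78\\
$10^{12}\,\Gamma_{4j}/M_\Delta$ & 5800 & 1700 & 270 & 67 & 22 & 3.7\\
Four-jet events & 890 & 358 & 85 & 26 & 10 & 2\\ \hline
\end{tabular}
\caption{Widths and event rates on the $\Delta$ pole from Eqs.~(\ref{widths}) and
(\ref{obs}) with $H\to H_0$, before radiative and detector losses. The parameters
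are given in the text.}
\end{table}

The decay $\Delta\to\ell\ell$ does not by itself show that lepton number is
violated, since one may assign $L=2$ to the $\Delta$. The four-jet mode does show
it, and the two together measure the Majorana mass. Apart from the slowly varying
$H$, both widths in Eq.~(\ref{widths}) depend on the gauge sector only through
$g/M_R$. Eliminating this ratio,
\begin{equation}
|\mll|=M_\Delta\left[\frac{2H}{\pi^2}
\left(\frac{\Gamma_{\ell\ell}}{M_\Delta}\right)^{2}
\frac{\Gamma_{\ell\ell}}{\Gamma_{4j}}\right]^{1/6}.
\label{mass}
\end{equation}
Here $\Gamma_{\ell\ell}$ is given by the area of the resonance summed over final
states, which is $16\pi^2\Gamma_{\ell\ell}/M_\Delta^2$. The ratio
$\Gamma_{\ell\ell}/\Gamma_{4j}$ is a ratio of resonant event counts, from which the
luminosity, polarization and energy spread cancel. No knowledge of $\kappa$ or of
the quark or lepton mixing is needed. For $M_R\ge2M_\Delta$ we have
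$1\le H<1.18$, so setting $H=1$ changes $|\mll|$ by less than $3\%$. Because of the
sixth root, ten four-jet events determine $|\mll|$ with a statistical error of
about $5\%$. The ratio $M_R/g$ then follows from either width, and the branching
fractions into the other lepton pairs give the magnitudes of the remaining
elements of the mass matrix.

There is no irreducible Standard Model background to a leptonless final state.
Reducible backgrounds come from $\ell\ell\to\nu\nu+4j$ and from
$\ell\ell\to\ell\ell+4j$ with both leptons lost along the beam. In each case some
energy escapes, whereas the signal jets carry all of it. Ref.~\cite{mr} found that
phase-space and total-energy cuts suppress the Standard Model background by many
orders of magnitude at 1.5 TeV. The signal in Table~1 must in addition disappear
when the energy is moved off the pole or the beam helicities are reversed. We have
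made no detector or background simulation, so our event counts are production
rates and not discovery significances. The extension beyond $M_R=\sqrt s$ also
requires that the $\Delta$ lie within the energy range of the machine.

Our results can be summarized as follows.

($i$) The tree-level amplitude for $\ell^-\ell^-\to4j$ in the LRM is given by
Eq.~(\ref{master}) for any $M_R/\sqrt s$ and any Majorana mass matrix. Its
single-$W_R$ limit, Eqs.~(\ref{T}) and (\ref{dir}), corrects and generalizes the
formula of Ref.~\cite{rizzo}.

($ii$) For $M_R<\sqrt s$, the flavour-blind jet distribution at one energy
determines the heavy neutrino masses, their mixings with the beam flavour, and
their relative Majorana phases. The phases generate a CP-odd asymmetry at tree
level.

($iii$) For $M_R>\sqrt s$, the exchange of neutrinos above threshold is
unobservable at the luminosities considered, whatever their spectrum. The resonant
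enhancement noticed in Ref.~\cite{mr} is given analytically by
Eqs.~(\ref{main})--(\ref{obs}). With our collider parameters it yields ten events
out to $M_R=3\sqrt s$ before losses, and it cannot do so at $4\sqrt s$.

($iv$) On the resonance, Eq.~(\ref{mass}) gives the Majorana mass in terms of two
partial widths.

A like-sign collider that can produce the $\Delta$ can thus measure the mass
underlying the see-saw mechanism even when both the $N$'s and the $W_R$ are out of
its kinematic reach.

\end{document}
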